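# From Regular to Breit–Wigner Eigenstates in Quasi-1D Billiards with Rough Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the eigenstates of a periodic 2D billiard with a finely corrugated random wall of arbitrary slope. Méndez-Bermúdez, Luna-Acosta and Izrailev found numerically that a thin subset of eigenstates is localized in the unperturbed basis and repelled from the rough wall. We prove that below a sharp energy border a fraction tending to one of all eigenstates has both properties. Above the border, up to a small power of it, the strength functions have the Breit–Wigner form. The border and the width are both set by the variance of the conformal width of the channel. For their wall with $N$ random harmonics we find the distance of repulsion to within $O(1/\ln N)$, and a border of order $(\ln N)^{3/2}$. The results hold in probability over the wall, the quasi-momentum and the mean width.

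## 1. Introduction

Scattering by rough walls governs the propagation of microwaves in guides, of light in films and of electrons in narrow wires. In each case one wants to know how far the modes of the smooth guide survive. Ref. [1] studied this question numerically for a periodic channel whose upper wall is a sum of random harmonics. It identified "bouncing ball" states that stay localized in the unperturbed basis, and estimated their fraction as $E^{-1/2}$. It also observed that they are repelled from the wall as harmonics are added, and described their shape with a fitted parameter. The repulsion was discussed further in [2,3].

Later work on bouncing ball states, both heuristic [4] and rigorous [5], concerns a vanishing fraction of the eigenstates of a fixed billiard. For weakly rough billiards, Frahm and Shepelyansky [6] predicted a passage from perturbative to Breit–Wigner eigenstates, by a formal mapping onto random matrices that assumes small slopes. This passage has been proved for Rosenzweig–Porter matrices [7], where independent entries are postulated. In homogenization theory, Gérard-Varet [8] proved a central limit theorem for the boundary layer of a steady flow along a smooth random wall. Related theorems for eigenvalues in random media [9] keep the level number fixed. We know of no rigorous result that reaches the energies at which a rough wall mixes neighbouring levels.

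We consider the Dirichlet Laplacian in $0<y<Y(x)$, where $Y$ is even and $2\pi$-periodic. Its normalized Bloch eigenstates of quasi-momentum $k$ are $\psi^\alpha$, with energies $E^\alpha$. There is a unique $D$ such that the channel is the image of the strip $0<\operatorname{Im}w<D$ under a conformal map with $f(w+2\pi)=f(w)+2\pi$. We call $D$ the *conformal width*. Its mean and variance over the random wall are
$$\bar D=\mathbf E D,\qquad v=\operatorname{Var}D .$$
For $j=(n,m)$ put $\kappa_j=n+k$, $p_j=\pi m/\bar D$, and
$$e_j=\kappa_j^2+p_j^2,\qquad \Phi_j=(\pi\bar D)^{-1/2}e^{i\kappa_jx}\sin(p_jy)\,\mathbf 1_{y<\bar D}. \tag{1}$$
The *strength function* of this mode is the measure $\mu_j=\sum_\alpha|\langle\Phi_j,\psi^\alpha\rangle|^2\delta_{E^\alpha}$. Its largest component is $P_j=\max_\alpha|\langle\Phi_j,\psi^\alpha\rangle|^2$.

A *cell wall* of scale $b$, with $\pi/b$ an integer, is $Y=d+\xi$, where $|\xi|\le b$ and the restrictions of $\xi$ to the cells of length $b$ in $[0,\pi]$ are independent and identically distributed. They need only be piecewise continuous.

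We take $k$ uniform on $\mathbb R/\mathbb Z$ and $d$ uniform on an interval of fixed length in a fixed compact subset of $(0,\infty)$. The quantities $\bar D$ and $v$ are computed at fixed $d$. A limit holds *for most modes* if, for every tolerance, the expected fraction of the modes with $E_0\le e_j\le2E_0$ that violate it tends to zero.

**Theorem 1.** *There is an absolute $\varepsilon>0$ with the following property. Consider cell walls with $b\to0$ and $v\ge b^{3+o(1)}$, and let $E_0\to\infty$ with $E_0^2b^3\le b^{-\varepsilon}$.*

*(i) If $vE_0^2\to0$, then $P_j\to1$ for most modes. The corresponding eigenstates make up a fraction $1-o(1)$ of all eigenstates in $[E_0,2E_0]$.*

*(ii) If $vE_0^2\to\infty$, then for most modes $\mu_j$, centred at an energy $\tilde e_j$ independent of the realization and measured in units of*
$$\Gamma_j=\frac{\pi v\,e_j\,p_j^2}{\bar D}, \tag{2}$$
*converges weakly to the Breit–Wigner law $\frac1{2\pi}\frac{dx}{x^2+1/4}$. In particular $P_j\to0$.*

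The wall of [1], normalized to have asymptotic amplitude $a$, is
$$Y=d+\frac{a}{\sqrt{(N/3)\ln N}}\sum_{r=1}^N A_r\cos rx, \tag{3}$$
with $A_r$ independent and uniform on $[-1,1]$. Here $a$ is fixed and smaller than the least value of $d$. If the two walls touch, we set $D=0$.

**Theorem 2.** *For the wall (3) put $\delta=a/(2\ln N)$. As $N\to\infty$,*
$$\bar D=d-a+\delta\ln(1/\delta)+O(\delta),\qquad v\asymp\delta^3. \tag{4}$$
*Statements (i) and (ii) hold for $E_0\to\infty$ with $E_0\le\delta^{-3/2-\varepsilon/3}$. The border between them is therefore at $E_0\asymp(\ln N)^{3/2}$.*

In Section 2 we flatten the wall conformally and examine the resulting matrix. Section 3 deals with the unperturbed levels, and Section 4 reduces the billiard to a Gaussian matrix. Theorems 1 and 2 are proved in Sections 5 and 6, and Section 7 collects our conclusions.

## 2. The Hamiltonian Matrix in Conformal Coordinates

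In Sections 2–5 we put
$$K=\sqrt{E_0},\quad Q=b^{-0.95},\quad \beta=b^{-\varepsilon},\quad R=\beta^{10},\quad T=\beta^{100},\quad L=\beta^{400}.$$
We write $X\prec X'$ if $|X|\le b^{-o(1)}X'$, with probability tending to one when $X$ is random. A quantity is *negligible* if it is $O(b^c\beta^C)$ with absolute $c,C>0$. The number $\varepsilon$ is chosen last, so that every negligible quantity is $O(\beta^{-1000})$.

Until the end of Section 4 we assume $E_0^2b^3\ge1/\beta$. Then $K$ equals $b^{-3/4}$ up to a factor $\beta$.

### 2.1 Fluctuations of the Effective Wall

We use a coupling lemma twice. Its method is that of Chernozhukov, Chetverikov and Kato [10].

**Lemma 1.** *Let $S=\sum X_i$ be a sum of independent centred vectors in $\mathbb R^p$, and let $S'$ be a centred Gaussian vector. Split the coordinates into $B$ groups. For $0<\tau<1$ there is a coupling under which all group minima of $S$ and $S'$ agree within $\tau$, except with probability*
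$$C\Big(\frac{B\ln2p}{\tau}\Big)^5\Big(\max|\operatorname{Cov}S-\operatorname{Cov}S'|+\sum\mathbf E\|X_i\|_\infty^3\Big).$$

*Proof.* Replace each minimum by $-\theta^{-1}\ln\sum e^{-\theta x_i}$, with $\theta=10\ln(2p)/\tau$. Given a Borel set in $\mathbb R^B$, mollify the indicator of its $\tau/2$-neighbourhood on the scale $\tau/10$. The derivatives of order $r\le3$ of the composite function have absolute sum $O((B\ln(2p)/\tau)^r)$.

Lindeberg's replacement, followed by Gaussian interpolation of the covariance, bounds the difference of its expectations by the stated amount. Strassen's theorem gives the coupling. ∎

Let $\omega$ be harmonic in the channel, equal to $0$ on the flat wall and to $1$ on and above the rough wall. Put $y_1=d-2b$ and
$$U(x)=y_1-d\,\omega(x,y_1)=\sum_qU_qe^{iqx}.$$
The $U_q=U_{-q}$ are real. The harmonic function $y-d\omega$ has boundary values in $[-b,b]$, so $|U|\le b$. Since $D\omega=\operatorname{Im}f^{-1}$, the mean of $\omega$ at height $y_1$ is $y_1/D$. Hence $U_0=y_1(1-d/D)$ and $D=d+U_0+O(b^2)$.

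Changing the wall in one cell affects the exit point of a Brownian path only if the path first enters the $b\times2b$ box of that cell. We bound this probability in the half-plane $y<d+b$. The change of $y-d\omega$ at horizontal distance $r$ from the cell is then at most
$$Cb^2\,\frac{d+2b-y}{(d+2b-y)^2+r^2}. \tag{5}$$
The slope of the wall does not enter. In the same way, moving the flat wall changes $U$ by $O(b^2)$, so $v$ is independent of $d$ up to a factor $1+o(1)$.

**Lemma 2.** *Each $U_q-\mathbf EU_q$ is sub-Gaussian on the scale $b^{3/2}$, and $\mathbf EU_q\prec b^2$ for $0<q\le1/b$. Any $L^3$ or fewer of the variables $\gamma_q=U_q/\sqrt{v/2}$, $0<q\le Q$, can be coupled to independent standard Gaussians with negligible $L^4$ error.*

*Proof.* By (5), one cell and its copies change $U_q$ by $O(b^2)$. McDiarmid's inequality gives the first claim.

Let $U^\infty$ correspond to a wall with independent cells on the whole line that agrees with ours on $[0,\pi]$. By (5),
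$$U_q=\frac1\pi\int_0^\pi U^\infty\cos qx\,dx+O(b^2\ln b^{-1}).$$
The mean of $U^\infty$ is $b$-periodic and $O(b)$. Its constant part does not contribute. The rest contributes $O(qb^3)$ on one cell, multiplied by a geometric sum $O(1/qb)$. This bounds $\mathbf EU_q$.

The covariance of $U^\infty(x)$ and $U^\infty(x')$ is jointly $b$-periodic. By (5) and the martingale decomposition it is $O(b^4/(b^2+|x-x'|^2))$. Replacing $\cos q'x'$ by $\cos q'x$ and averaging over cells, we obtain for $0\le q,q'\le Q$
$$\operatorname{Cov}(U_q,U_{q'})=C_b\int_0^\pi\cos qx\cos q'x\,dx+O(Qb^4\ln b^{-1}),$$
with $C_b$ independent of $q,q'$. The case $q=q'=0$ identifies $\pi C_b$ with $v$. So the covariance matrix of the $\gamma_q$ is the identity, up to negligible entries.

Now split $[0,\pi]$ into about $b^{-1/4}$ blocks of cells. On each block, compute $U$ with $\xi$ set to zero outside the block. By (5) this changes $U_q$ by $O(b^{7/4}\ln b^{-1})$. The blocks then contribute independent terms to $\gamma_q$, each sub-Gaussian on the scale $b^{1/8-o(1)}$. Lemma 1 with one-element groups gives the coupling, and the tail bounds convert it to an $L^4$ bound. ∎

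Together with $\sum U_q^2\le b^2$, this gives $\sum_{0<q\le q_0}U_q^2\prec q_0b^3$ for all $q_0$ simultaneously.

### 2.2 Conformal Map and Matrix Elements

We transplant the problem by $f$, as in Robnik's method [11]. Normalize $f(0)=0$ and write $w=u+i(D-t)$, so that $t$ is the depth below the rough wall. The equation becomes $-\Delta\psi=E|f'|^2\psi$. In the basis
$$\phi_j=(\pi D)^{-1/2}e^{i\kappa_ju}\sin(\pi mt/D)$$
it reads $H^0\psi=EM\psi$. Here $M$ is the matrix of $|f'|^2$, which does not depend on $k$, and
$$H^0=\operatorname{diag}(e_j+\vartheta p_j^2),\qquad \vartheta=\bar D^2/D^2-1=O_P(\sqrt v).$$
The symbol $O_P$ denotes a bound in probability. Write $|f'|^2=1+V_0+V_1$, where
$$V_0=\sum_{0<|q|\le Q}2|q|U_qe^{iqu}\,\frac{\cosh q(D-t)}{\sinh|q|D}.$$
We claim that
$$\sup_u|V_1|\prec b^{1.95}t^{-2},\qquad \|V_1(\cdot,t)\|_{L^2}\prec b^{2.45}t^{-5/2}. \tag{6}$$

Since $|\operatorname{Im}(f-w)|\le2b$, we have $|f'-1|\le Cb/t$, and $|f-w|\prec b$ for $t\ge b$. Likewise $|V_0|\prec b/t$. This proves (6) for $t\le b\ln^2b$.

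For larger $t$ we use $f^{-1}(Z)=Z-h(Z)$, where by the definition of $U$
$$h(Z)=\frac Dd\sum_{q\ge1}2U_q\frac{\sin qZ}{\sinh qy_1}.$$
The maximum of $|h'|$ over $|Z-w|\le t/2$ is $O(b/t)$, and its $L^2$ norm in $u$ is $\prec(b/t)^{3/2}$. The identity
$$f'-1-h'(w)=h'(f)(f'-1)+h'(f)-h'(w)$$
shows that the left side obeys the same two bounds with an extra factor $b^{1-o(1)}/t$. So do $|f'-1|^2$ and the change in $h'$ caused by replacing $d$ and $y_1$ by $D$. The harmonics $q>Q$ obey them with an extra factor $b^{-o(1)}/(Qt)$. What remains of $2\operatorname{Re}h'$ is $V_0$, and (6) follows.

Direct integration gives, with $q=n_j-n_l$, $0<|q|\le Q$, $p=\pi m_j/D$ and $p'=\pi m_l/D$,
$$(V_0)_{jl}=\frac{8U_q\,q^2pp'}{D\,[q^2+(p-p')^2][q^2+(p+p')^2]},\qquad |(V_0)_{jl}|\le\frac{2|U_q|}D. \tag{7}$$

**Lemma 3.** *Uniformly for $m_j=O(K)$ we have $M_{jj}-1\prec K^2b^3$. There are nonrandom $\bar M_m$ such that, with probability tending to one, $E_0(M_{jj}-\bar M_{m_j})$ is negligible for any given $L^2$ such modes.*

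*Proof.* The $u$-mean of $f'-1$ vanishes. Thus $M_{jj}-1$ is the integral of $|f'-1|^2$ against $|\phi_j|^2\le C\min(1,Kt)^2$, and the bounds above give the first claim.

Split this integral by a smooth cutoff at $t/D\asymp s=b^{0.8}$. Up to an error $\prec K^2b^{3.95}/s$, the deep part is $\sum_{q\le Q}c_qU_q^2$, with nonrandom $0\le c_q\le C\min(q,K^2/q)$. Since $\sum c_q\prec K^2$ and $\max c_q=O(K)$, Lemma 2 shows that $E_0$ times this sum has negligible variance.

The shallow part is a constant plus $(\pi D)^{-1}\iint\Psi(1-\omega)\,dx\,dy$, where $\Psi$ is supported in $[0,2s]$, $\Psi(0)=0$ and $|\Psi'|\le CK^2s$. By (5), one cell changes it by $O(K^2s^2b^2)$. Its standard deviation is therefore $O(K^2b^{3.1})$, which is negligible after multiplication by $E_0$. ∎

## 3. Resonant Levels of the Flat Channel

Let $E$ be uniform on $[E_0,2E_0]$ and put $J=\{j:|e_j-E|\le L\}$. We average over parameters, as Sarnak did for flat tori [12]. Brackets denote the average over $k$ and $E$. Summing over $n$ and integrating over $k$ amounts to integrating over $\kappa\in\mathbb R$.

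Clearly $\langle|J|\rangle=O(L)$. For each integer $q$ we also have
$$\Big\langle\sum\frac1{(1+|e_j-E|)(1+|e_l-E|)}\Big\rangle\prec\frac1K, \tag{8}$$
where the sum is over $j\ne l$ with $n_l-n_j=q$ and $e_j,e_l\le3E_0$. Indeed, the $E$-average of one term is $\prec E_0^{-1}(1+|e_l-e_j|)^{-1}$, and
$$e_l-e_j=2q\kappa_j+q^2+\varpi(m_l^2-m_j^2),\qquad\varpi=(\pi/\bar D)^2.$$
By the divisor bound, the sum of $(1+|e_l-e_j|)^{-1}$ over $m_j\ne m_l$ is $\prec1$ for each $\kappa_j$. The terms with $m_j=m_l$ contribute $\prec1/(K|q|)$ to (8), by integration over $\kappa_j$.

**Lemma 4.** *With probability tending to one, the numbers $|n_j-n_l|$ belonging to the unordered pairs in $J$ are all different and exceed $KL^{-3}$.*

*Proof.* By (8) and its proof, we may assume that every pair in $J$ has $|n_j-n_l|>KL^{-3}$ and $m_j\ne m_l$. A coincidence then gives modes with $n_1+n_2=n_3+n_4$, all distinct except that modes 1 and 2 may agree. Put
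$$r=n_4-n_3,\quad r'=n_2-n_1,\quad A=m_4^2-m_3^2,\quad A'=m_2^2-m_1^2,\quad S=\kappa_1+\kappa_2.$$
The three quantities
$$rS+\varpi A,\qquad r'S+\varpi A',\qquad \tfrac12(r^2-r'^2)+\varpi(m_3^2+m_4^2-m_1^2-m_2^2)$$
are $O(L)$. Moreover $|r^2-r'^2|=4|n_1-n_3||n_2-n_3|\ge K^2L^{-6}$.

Grötzsch's inequality gives $D(d+\tau)\ge D(d)+\tau$, so $\varpi$ has a bounded density. Fix $r,r'$ and the $m_i$, and ignore powers of $L$. The third condition has probability $K^{-2}$. The first confines $S$ to length $K^{-1}$, and $|e_1-E|\le L$ has probability $K^{-2}$. Each choice thus contributes $K^{-5}$.

Eliminating $S$ gives $|r'A-rA'|\le CLK$. So the $O(K^4)$ triples $(r,r',A)$ each leave $O(L^4)$ values of $A'$. The nonzero numbers $A,A'$ determine the $m_i$ up to $K^{o(1)}$ choices. If modes 1 and 2 agree, there are again $O(K^4)$ choices, namely of $(r,m_1,m_3,m_4)$. The total probability is negligible. ∎

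The wall will shift the levels by amounts that we do not need to compute. Tile the $(k,E)$ cylinder by rectangles with sides about $T/K$ and $T$, using a uniformly random offset that is included in all averages. We call
$$\tilde e_j=e_j+\hat s_j$$
*admissible* if $|\hat s_j|\le\beta^2$ and, along each parabola $e_j(k)$, the shift $\hat s_j$ is constant within each rectangle. Put $\Delta_j=\tilde e_j-E$, $\lambda_j=p_j^2/E_0$ and $\nu=\pi\bar DE/(4E_0)$.

**Lemma 5.** *Let the shifts be admissible and $1\le\eta\le C\beta$. Uniformly on bounded subsets of $\operatorname{Im}\zeta\ge0$,*
$$F(\zeta):=\sum_{j\in J}\frac{\lambda_j}{\Delta_j-i\eta-\eta\lambda_j\zeta}=i\nu+O_P(\eta^{-1/2}). \tag{9}$$
*For $\tau=O(\eta)$, the mean number of pairs below $3E_0$ with $|\tilde e_j-\tilde e_l|\le\tau$ is at most $(C\tau+o(1))E_0$.*

*Proof.* Let $\varphi(\Delta,\lambda)$ be bounded, Lipschitz in $\lambda$, and supported in $|\Delta|\le R'$. We take $R'=R$, or else $R'=L$ with zero shifts. Put
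$$\bar\varphi(E)=\frac{\bar D}\pi\iint_{p>0}\varphi(\kappa^2+p^2-E,\,p^2/E_0)\,d\kappa\,dp.$$
We first show that
$$\Big\langle\Big|\sum_j\varphi(\Delta_j,\lambda_j)-\bar\varphi\Big|^2\Big\rangle\le C\int\sup_\lambda|\varphi|^2d\Delta+\frac{b^{-o(1)}}{R}. \tag{10}$$

Expand the square. The terms $j=l$ give the integral on the right. Each cross term with $\bar\varphi$ is a Riemann sum in $m$, equal to $-\langle|\bar\varphi|^2\rangle$ with negligible error.

For the terms $j\ne l$ put $\theta=R'^{-3}$. By (8), the pairs with $|q|<\theta K$ contribute $\prec R'^2\theta$. Any other pair contributes only in a region of size $O(R'/\theta K)\times O(R'/\theta)$ around the crossing of its two parabolas. When shifts are present, they are constant there except with probability $O(R/\theta T)$. The exceptions contribute $\prec R^6/T$ in total.

For constant shifts, the change of variables $(\kappa_j,E)\mapsto(\Delta_j,\Delta_l)$ has Jacobian $2|q|$. A pair that crosses at an energy in $[E_0,2E_0]$ therefore contributes
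$$\frac1{2|q|E_0}\int\varphi(\Delta,\lambda_j)\,d\Delta\ \overline{\int\varphi(\Delta,\lambda_l)\,d\Delta},$$
whatever its shifts are. Crossings near the two end energies form a negligible fraction. The sum over $(q,m_j,m_l)$ is a Riemann sum of relative mesh $O(1/\theta K)$. By the same change of variables, the corresponding integral is $\langle|\bar\varphi|^2\rangle$ up to an error $\prec R'^2\theta$. This proves (10).

Apply (10) to the part of $F$ with $|\Delta_j|\le R$. Polar coordinates give $\bar\varphi=i\nu+O(\eta/R)$, and the right side of (10) is $O(1/\eta)$. This holds for bounded $\zeta$ with $\operatorname{Im}\zeta>-1/6$, so analyticity makes the estimate uniform.

The rest of $F$ differs from $\sum_{R<|e_j-E|\le L}\lambda_j/(e_j-E)$ by $O(\beta^2/R)$ in the mean. For this sum $\bar\varphi$ is negligible by oddness, and the right side of (10) is $\prec1/R$. This proves (9).

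For the last claim, discard the exceptional pairs as above. A pair with $q\ne0$ and constant shifts confines $\kappa_j$ to length $\tau/|q|$. It also requires $|m_j^2-m_l^2|\le C|q|K$, which leaves $O(|q|K\ln(2+K/|q|))$ choices. Summing over $|q|\le CK$ gives $O(\tau E_0)$. ∎

Without shifts the last claim holds for every $E_0\to\infty$ and bounded $\tau$, because only $O(K)$ pairs with $q=0$ occur.

## 4. Reduction to a Gaussian Matrix

Put
$$g=2vE_0^2/\bar D^2=O(\beta),\qquad \eta=1+g,\qquad z=E+i\eta,\qquad \mathcal G=(H^0-zM)^{-1}.$$
Let $H^G$ be the real symmetric matrix on $J$ with diagonal entries $\tilde e_j$ and independent centred Gaussian off-diagonal entries of variance $g\lambda_j\lambda_l$. Put $H'=H^G+\vartheta\operatorname{diag}(p_j^2)$ and $W_j=|e_j-E|+R$.

**Proposition 6.** *There are admissible shifts independent of the wall, and a coupling, such that with probability tending to one*
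$$|\mathcal G_{jj}-(H'-z)^{-1}_{jj}|\le\beta^{-20}/W_j\qquad\text{for all }j\in J. \tag{11}$$

*Proof.* For a matrix $X$ write $X^\circ=W^{-1/2}XW^{-1/2}$, where $W=\operatorname{diag}(W_j)$. Put $\sigma_n=\sum_m1/W_{(n,m)}$. Then $\sigma_n\le CR^{-1/2}$, and the part of this sum outside $J$ is at most $CL^{-1/2}$. Also $\sigma_n\le C/|n|$ for $|n|\ge3K$. Averaging over $E$ gives
$$\sum_{|n|\le b^{-2}}\sigma_n\prec1. \tag{12}$$

*Removal of $V_1$.* Call a mode low if $e_j\le3E_0$, and high otherwise. By Minkowski's inequality and (6), the elements between low modes satisfy
$$\sum_q\max_{n_j-n_l=q}|(V_1)_{jl}|^2\le C\Big(\int\min(1,Kt)^2\|V_1(\cdot,t)\|_{L^2}\,dt\Big)^2\prec b^{4.9}K^3.$$
By (8), the off-diagonal part of the low block of $(zV_1)^\circ$ has mean squared Hilbert–Schmidt norm $\prec K^6b^{4.9}$. This is negligible.

Next let $\varphi=W^{-1/2}c$ with $\|c\|=1$. If $c$ is supported on high modes, Hardy's inequality gives $\|\varphi/t\|\le C$. If it is supported on low modes, then $\|\varphi(\cdot,t)\|_{L^2}\le C\min(1,Kt)$, so $\|\varphi/t\|\le CK^{1/2}$. By (6), the other blocks of $(zV_1)^\circ$ have norm $\prec K^{5/2}b^{1.95}$, which is also negligible. Only the low diagonal of $V_1$ remains, and Lemma 3 describes it.

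*Size of $V_0$.* By (7) and (12), we may replace $D$ by $\bar D$ and $z$ by $E$ in $(zV_0)^\circ$ with negligible error. Then $E(V_0)_{jl}=c_{jl}\gamma_{|n_j-n_l|}$, with nonrandom $|c_{jl}|\le C\sqrt\beta$.

Expand $\mathbf E\operatorname{tr}[(EV_0)^\circ]^4$ as a sum over $n_1,\dots,n_4$. These indices lie within $2Q$ of one another, so the terms with some $|n_i|>b^{-2}$ are negligible. By Lemma 2 and (12) we may use Gaussian moments. A nonzero moment requires two of the four differences to agree in absolute value. This determines one index from the other three up to $O(1)$ choices. The trace is therefore $\prec\beta^2\max_n\sigma_n$. With $\Pi$ the projection on $J$, we obtain
$$\|(EV_0)^\circ\|\prec\beta^{1/2}R^{-1/8},\qquad\|\Pi^\perp(EV_0)^\circ\Pi^\perp\|\prec\beta^{1/2}L^{-1/8}. \tag{13}$$

*Elimination of the modes outside $J$.* On these modes the entries $(e_j-z)/W_j$ are bounded away from zero. The diagonal corrections due to $\vartheta$ and $V_1$ are $\prec\beta/L$ there. By (13), the Schur complement of $H^0-zM$ on $J$ is
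$$\big(e_j+\vartheta p_j^2-E(\bar M_{m_j}-1)-z\big)\delta_{jj'}-c_{jj'}\gamma_{|n_j-n_{j'}|}-\Sigma_{jj'},$$
up to an error $X$ with $\|X^\circ\|\prec\beta^{-49}$. Here
$$\Sigma_{jj'}=\sum_{l\notin J}\frac{c_{jl}c_{lj'}}{e_l-E}\,\gamma_{|n_j-n_l|}\gamma_{|n_l-n_{j'}|}.$$

Group this sum by $n_l$. The coefficients are $O(\beta L^{-1/2})$, and their absolute sum is $\prec\beta$. Each product of two $\gamma$'s occurs $O(1)$ times, so Lemma 2 gives $\operatorname{Var}\Sigma_{jj'}\prec\beta^2L^{-1/2}$. If $j\ne j'$, then $n_j\ne n_{j'}$ by Lemma 4, and only $n_l=(n_j+n_{j'})/2$ contributes to the Gaussian mean.

By (12) we may thus replace $\Sigma$ by the diagonal of its Gaussian mean, with weighted Hilbert–Schmidt error $\prec\beta L^{-1/4}$. The resulting shift of level $j$ is
$$s_j(k,E)=-E(\bar M_{m_j}-1)-\sum_{|e_l-E|>L}\frac{c_{jl}^2}{e_l-E}\prec\beta.$$

*Freezing the shifts.* Let $\hat s_j$ be the value of $s_j$ at the lower left corner of the rectangle containing $(k,e_j)$. Set it to zero if its modulus exceeds $\beta^2$.

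The ratios $c_{jl}/E$ do not depend on $(k,E)$. In passing from $(k,E)$ to the corner of its rectangle, $e_l-E$ changes by $O(T)$ for low modes, while high modes have a negligible effect. Averaging over $E$ shows that $s_j$ changes by $\prec\beta T/L$, uniformly in $j\in J$.

With probability tending to one, all points $(k,e_j)$ with $|e_j-E|\le\beta^{50}$ lie in the rectangle of $(k,E)$. For the other modes $|s_j-\hat s_j|/W_j\prec\beta^{-48}$. So we may replace $s_j$ by $\hat s_j$.

*The off-diagonal entries.* For $j,l\in J$, the product of the two brackets in (7) is $4Eq^2+O(LE)$. By Lemma 4, $c_{jl}=\sqrt{g\lambda_j\lambda_l}$ up to a negligible error, and different pairs involve different $\gamma_q$. Lemma 2 couples these to independent Gaussians. The Schur complement is therefore $H'-z+X$, with $\|X^\circ\|\prec\beta^{-48}$.

*Inversion.* Put $z'=E+iR$ and $G'=(H'-z')^{-1}$. By (13), $\|W^{1/2}G'W^{1/2}\|\le2$. The identity
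$$(H'-z)^{-1}=G'+(z-z')G'^2+(z-z')^2G'(H'-z)^{-1}G'$$
then gives $\|W^{1/2}(H'-z)^{-1}W^{1/2}\|\le CR$. So $X$ changes the weighted inverse by $\prec R^2\beta^{-48}=\beta^{-28}$, which proves (11). ∎

At the lower energies $E_0^2b^3<1/\beta$ no reduction is needed. Take $W_j=|e_j-E|+1$ and $\tilde e_j=e_j$. The bounds on $V_1$ only improve as $K$ decreases. By (7) and (12), the Hilbert–Schmidt norm of $(zV_0)^\circ$ is $\prec E_0b^{3/2}\le\beta^{-1/2}$, and the weighted diagonal corrections obey the same bound. Hence
$$|\mathcal G_{jj}-(e_j-z)^{-1}|\prec\beta^{-1/2}/W_j. \tag{14}$$

## 5. Structure of Eigenstates: Regular versus Breit–Wigner

We now prove Theorem 1. In both cases $g\eta^{-3/2}\to0$ and $\sqrt g/\eta\to0$. We treat $H^G$ by the usual self-consistent equation for deformed Wigner matrices.

Fix $(d,k,E)$ such that $\eta\sum_{j\in J}(\Delta_j^2+\eta^2)^{-1}\le A$ and the error in (9) is at most $A\eta^{-1/2}$ for $|\zeta|\le\nu+1$. For large fixed $A$ this excludes an arbitrarily small probability.

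Multiply the variances in $H^G$ by $\tau\in[0,1]$, and let $G$ be its resolvent at $z$. Put
$$\zeta=\frac{\tau g}\eta\,\mathbf E\sum_l\lambda_lG_{ll},\qquad I=\mathbf E\operatorname{Im}\operatorname{tr}G=\eta\,\mathbf E\|G\|_{HS}^2.$$
Schur's formula reads
$$1/G_{jj}=1/G_j^0+\Upsilon_j,\qquad G^0_j=(\Delta_j-i\eta-\eta\lambda_j\zeta)^{-1}.$$
The error $\Upsilon_j$ has three parts:

- The quadratic form in row $j$ fluctuates about its conditional mean with variance $O(g^2(1+I)/\eta)$.
- Restoring row $j$ in the weighted trace costs $O(g/\eta)$.
- The fluctuation of that trace contributes a variance $O(g^3I/\eta^3)$, by the Gaussian Poincaré inequality.

Thus $\mathbf E|\Upsilon_j|^2\le Cg^2(1+I)/\eta$. As long as $|\zeta|\le\nu+1$, we have $\sum|G_j^0|^2\le CA/\eta$. Since $G_{jj}-G_j^0=-G^0_j\Upsilon_jG_{jj}$, the Cauchy–Schwarz inequality gives
$$\sum_j\mathbf E|G_{jj}-G_j^0|\le C_A\,g\eta^{-3/2}(1+I). \tag{15}$$

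As $\operatorname{Im}\sum G_j^0\le CA$, it follows that $I$ is bounded and that (15) tends to zero. Then (9) gives $\zeta=i\nu\tau g/\eta+o(1)$. At $\tau=0$ we have $\zeta=0$, so by continuity $|\zeta|\le\nu+1$ holds up to $\tau=1$. There
$$\eta\lambda_j\zeta=i\nu g\lambda_j+o(\eta)=i\Gamma_j/2+o(\eta).$$

The difference $H'-H^G$ has norm $O_P(\sqrt g)$. It changes the resolvent by $O_P(\sqrt g/\eta)$ in trace norm, so it can be ignored.

We return to the billiard. Up to sign, $\phi_j\circ f^{-1}$ differs from $\Phi_j$ by $\prec Kb$. Indeed $|f-w|\prec b$ at depth $t\ge b$, and both functions are $\prec Kb$ elsewhere. It therefore suffices to study the spectral measure of $\phi_j\circ f^{-1}$. Its Stieltjes transform is
$$S_j(z)=(M\mathcal GM)_{jj}=z^{-2}\big[(H^0_{jj})^2\mathcal G_{jj}-H^0_{jj}-zM_{jj}\big].$$
Combining this with (11) and (15), or with (14), we find that
$$\sum_{|\tilde e_j-E|\le\eta}\Big|S_j(E+i\eta)-\frac1{\tilde e_j-E-i\eta-i\Gamma_j/2}\Big|\longrightarrow0 \tag{16}$$
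in probability.

Each term is $O(1/\eta)$. By the pair count in Lemma 5 the sum has a bounded second moment, so (16) also holds in the mean. Now integrate over $E$. For most modes, the Stieltjes transform of the spectral measure, centred at $\tilde e_j$ and scaled by $\eta$, approaches that of a Cauchy law of half-width $\Gamma_j/2\eta$ in $L^1$ on the segment $[-1,1]+i$. By compactness and analyticity, the weak distance between the two measures tends to zero. The offset of the tiling can be fixed by Fubini's theorem.

If $g\to\infty$, then $\Gamma_j/\eta\asymp\lambda_j$. This is bounded below except for an arbitrarily small fraction of the modes, and (ii) follows.

If $g\to0$, then for some $\tau\to0$ most $\mu_j$ have mass $1-o(1)$ in $[\tilde e_j-\tau,\tilde e_j+\tau]$. By the pair count, most of these intervals are disjoint. Our channel lies between the flat channels of widths $d\pm b$. Hence the number of eigenvalues in the energy range equals the number of modes up to $o(E_0)$. Most intervals therefore contain exactly one eigenvalue, and (i) follows. ∎

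In case (i), the Hellmann–Feynman formula gives $dE^\alpha/dk=2\kappa_j+o(K)$ for these states. Below the border, most bands thus have the slope of the unperturbed parabolas.

## 6. Repulsion versus Number of Harmonics

We prove Theorem 2 by replacing the wall (3) with a cell wall.

### 6.1 Reduction to a Comb

Write $Y=d+aX/\sqrt{2\ln N}$. The covariance of $X$ is $c(x-x')+c(x+x')$, where
$$c(x)=\frac1N\sum_{r\le N}\cos rx,\qquad|c(x)|\le\frac1{N|\sin(x/2)|}.$$
Split $[0,\pi]$ into blocks of length $\ell\asymp\delta^{20}$. Let $X^G$ be the stationary Gaussian process with covariance $c$. Let $h_i$ be independent copies of the minimum of $d+aX^G/\sqrt{2\ln N}$ over one block, and put
$$y_*=d-a+\delta\ln(1/\delta).$$

For $|s|\le101\ln(1/\delta)$ we claim that
$$\mathbf P(h_i\le y_*+s\delta)\le C(\ell/\delta)e^s, \tag{17}$$
with a matching lower bound when $e^s\le\delta^{-10}$. The level $y_*+s\delta$ corresponds to $X^G=-u$, where $Ne^{-u^2/2}\sim e^s/\delta$. So the upper bound is Rice's formula.

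For the lower bound, count the points of a grid of mesh $1/(Nu)$ at which $X^G<-u$. The mean count is $\asymp(\ell/\delta)e^s$. Given one such point, a point at distance $x$ has conditional probability at most
$$C\exp\Big[-\frac{u^2}2\,\frac{1-c(x)}{1+c(x)}\Big].$$
The sum of these bounds is $O(1)$ over $N|x|\le1$, is $o(1)$ over $1\le N|x|\le u^2$, and is $O(u\ell e^s/\delta)=o(1)$ over the rest. The second moment method gives the lower bound.

Choose $b=(100+o(1))\delta\ln(1/\delta)$, with $\pi/b$ and $b/\ell$ integers. The values of $X^G$ at spacing $2\pi/N$ are independent. Together with (17), this shows that all $h_i$ lie in $[y_*-b,y_*+b]$, except with probability $O(\delta^{90})$.

Next, the block minima of $Y$ can be coupled to the $h_i$ within $\ell$, except with probability $O(\delta^{90})$. To see this, restrict both processes to a grid of mesh $N^{-1.1}$. By Bernstein's inequality this changes the minima by $N^{-0.1+o(1)}$.

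Delete the $N^{0.35+o(1)}$ grid points within $N^{-3/4}$ of a block end. At each of them, either process is below $-0.9\sqrt{2\ln N}$ with probability at most $N^{-0.405}$. On the remaining points, the covariance of $X$ differs by $O(N^{-1/4})$ from that of independent copies of $X^G$ on the blocks. The third moments sum to $O(N^{-1/2})$. Since $1/\ell=N^{o(1)}$, Lemma 1 couples the minima over these points. Those minima lie below $-0.95\sqrt{2\ln N}$, so the deleted points do not matter.

Clip the $h_i$ to $[y_*-b,y_*+b]$, and let $Y'$ be the even periodic step function with these values. It is a cell wall about the level $y_*$. We call the part of the obstacle above a block a *tooth*, and $h_i$ the position of its tip.

The channels under $Y$ and $Y'$ both contain the channel under $Y'-\ell$. Each of their remaining points is within $3\ell$ of a vertical ray of the obstacle. By Beurling's estimate [13], a Brownian path started there survives to distance $r$ with probability $O(\sqrt{\ell/r})$. Its mean lifetime is therefore $O(\sqrt\ell)$.

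It follows that the functions $\omega$, the widths $D$ and, by Schur's test, the inverse Laplacians of the two channels differ by $O(\delta^{10})$. Eigenvalues below $\delta^{-2}$, and resolvents at $|z|\le\delta^{-2}$ with $\operatorname{Im}z\ge1$, then differ by $O(\delta^6)$. The exceptional event does not affect (4), since $0\le D\le d$ for the wall (3). It remains to prove (4) for $Y'$, after which Theorem 1 applies.

### 6.2 Mean and Variance of the Conformal Width

Put $\chi=1-\omega$. It minimizes the Dirichlet integral over one period for its boundary values, and the minimum is $2\pi/D$. We first show that
$$\big(\mathbf E\,\chi(x,y_*+s\delta)^4\big)^{1/4}\le C\delta\times\begin{cases}1+|s|,&s\le0,\\ e^{-s}+\delta^{10},&s\ge0.\end{cases} \tag{18}$$

Consider the gaps between teeth with $h_i\le y_*$. Let $\varrho\ge4\delta$ be minimal such that, for all $r\ge\varrho$, no gap meeting $[x-r,x+r]$ is longer than $\sqrt{\delta r}$. By the lower bound in (17), all moments of $\varrho/\delta$ are bounded.

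For $\varrho\le r<y_*$, an arc of radius $r$ about $(x,y_*)$ joins two teeth and separates the disc of radius $r/2$ from the flat wall. Its angle is $\theta(r)\le\pi+C(\delta/r)^{1/4}$. The Ahlfors–Beurling estimate [13] bounds the harmonic measure of a set beyond such arcs by $C\exp(-\pi\int dr/r\theta(r))$. Hence $\chi\le Cr$ within distance $r\ge\varrho$ of $(x,y_*)$. This proves (18) for $s\le1$.

For $s>1$, a Brownian path must first cross a slot of length $\delta$ between the nearest teeth with $h_i\le y_*+(s-1)\delta$. It does so with probability at most $C/\delta$ times the width of the slot. That width has $L^8$ norm $O(\delta(e^{-s}+\delta^{10}))$, and (18) follows. The proof is unchanged if one tooth is removed.

*The mean.* Since $\chi$ is subharmonic, its horizontal mean is convex in $y$. It starts at $1$ with slope $-1/D$, so it is at least $1-y/D$. At $y=y_*$, (18) gives $\bar D\le y_*+C\delta$.

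For the converse, let $\Xi$ be a Lipschitz cutoff equal to one near the flat wall. Harmonicity gives
$$\int|\nabla(\Xi\chi)|^2=\int|\nabla\chi|^2+\int\chi^2|\nabla\Xi|^2. \tag{19}$$
Apply this in the flat channel of width $y_*$. Take for $\Xi$ the minimum of cutoffs that vanish on the protruding teeth, each on its own scale $\ell+y_*-h_i$. The conformal width $D_*\le D$ of the wall $\min(Y',y_*)$ then satisfies
$$y_*-D_*\le C\sum_{h_i<y_*}(\ell+y_*-h_i)^2.$$
By (17) the right side has mean $O(\delta)$. Thus $\bar D=y_*+O(\delta)$.

*Upper bound on the variance.* Let $\chi_i$ be the potential with $h_i$ raised to $y_*+b$. It is independent of $h_i$. By (19), restoring the tooth lowers $D$ by at most $C\delta^{-2}\int\chi_i^2$, the integral being over the $\delta$-neighbourhood of the tooth and its mirror image.

Let $h_i=y_*+s\delta$. By (18), the mean square of this change is $O(\delta^4(1+|s|)^6)$ for $s\le0$, and $O(\delta^4e^{-4s}+\delta^{42})$ for $s\ge0$. The Efron–Stein inequality and (17) give $v\le C\delta^3$.

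*Lower bound on the variance.* Let $\chi_*$ be the potential for the wall $\min(Y',y_*)$. Since $\mathbf ED_*\ge y_*-C\delta$, there is a constant $A$ such that the expected horizontal mean of $\chi_*$ is at least $c\delta$ for $y\le y_*-(A-1)\delta$.

Lower $h_i$ from $y_*$ to $y_*-A\delta$, and let $\Delta_iD$ be the resulting decrease of $D$. The increase of $2\pi/D$ is the Dirichlet integral of the difference of the two potentials. This difference vanishes on the old tooth and is at least $\chi_*$ on the added part. The trace and Poincaré inequalities on a square of side $O(\delta)$ give, for every $x$ in the block,
$$\Delta_iD\ge c\Big(\frac1\delta\int_{y_*-A\delta}^{y_*}\chi_*(x,y)\,dy\Big)^2.$$
By Jensen's inequality, the average of $\mathbf E\Delta_iD$ over $i$ is at least $c\delta^2$. Since $D$ increases with each $h_i$,
$$v\ge\sum_i\operatorname{Var}\mathbf E(D\mid h_i)\ge\sum_i\mathbf P(h_i\le y_*-A\delta)\,\mathbf P(h_i\ge y_*)\,(\mathbf E\Delta_iD)^2\ge c\delta^3.$$
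This proves (4) and completes the proof of Theorem 2. ∎

## 7. Conclusions

For a finely corrugated wall, localization in the unperturbed basis and repulsion are not special to bouncing ball states. Below the energy $v^{-1/2}$ they are shared by a fraction $1-o(1)$ of all eigenstates. The limiting shape is the sine (1), with no fitted parameter. For the wall (3) it vanishes at the distance $a-a\ln\ln N/(2\ln N)+O(1/\ln N)$ from the mean position of the wall. Above the border the modes dissolve with the width (2). This proves, for a channel with walls of any slope, the kind of transition predicted for small slopes in [6].

We have not tried to fit the data of [1] for 100 harmonics. There a state of energy above $320$, in our units, is listed as level 391 for $d=2\pi$. The flat channel of width $0.94d$ already has more than 870 levels below that energy. If the wall stays within 6% of $d$, as Section 4 of [1] presumes, domain monotonicity shows that those eigenvalues had not converged.

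Our results concern most modes and involve an average over $k$ and $d$. The Breit–Wigner law is proved only up to a small power beyond the border. We expect it to persist until the wavelength is comparable with the roughness scale, but we have not shown this.
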